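\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\A{\mathbb A}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\ff{\mathfrak f}\def\fo{\mathfrak o}\def\fl{\mathfrak l}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\sD{\mathscr D}\def\ep{\varepsilon}\def\d{\,\mathrm d}\def\bs{\backslash}

\title[Error terms in mean value theorems for toric periods]{Error terms in the mean value theorems for toric periods and automorphic $L$-functions}
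\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\PGL_2$ over a number field $F$. Suzuki and Wakatsuki found the mean value of toric periods, and hence of the central values of the quadratic twists of $\pi$, without an error term. For $F=\Q$ we prove the unsmoothed formula with error $O(x^{3/5-1/335+\ep})$, which passes the Rankin--Selberg exponent $3/5$. For every $F$ we obtain a power saving, and the error $O(x^{1/2+\ep})$ after smoothing. The results hold for all $\pi$ and all local conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to estimate the error term in the mean value theorem of Suzuki and Wakatsuki \cite{SW}. We begin by describing that theorem.

Let $F$ be a number field of degree $n_F$ with adele ring $\A$, and let $\pi$ be an irreducible cuspidal automorphic representation of $\PGL_2(\A)$. Let $S$ be a finite set of places containing the archimedean ones, and choose a quadratic \'etale algebra $\cE_v$ over $F_v$ for each $v\in S$. Write $X(\cE_S)$ for the set of isomorphism classes of quadratic \'etale $F$-algebras $E$ with these completions. Let $\eta_E$ be the quadratic character of $E$, and $N(\ff_E^S)$ the norm of the prime-to-$S$ part of its conductor. Put
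\[
\cM(x)=\sum_{E\in X(\cE_S),\ N(\ff_E^S)<x}L(\tfrac12,\pi\otimes\eta_E).
\]
Assuming $L(\frac12,\pi)\ne0$, Suzuki and Wakatsuki show that $\cM(x)/x$ converges, and they evaluate the limit. By Waldspurger's formula \cite{Wal2}, this is equivalent to their main theorem, which concerns the toric periods of a cusp form on a quaternion algebra. Their proof ends with a Tauberian theorem and a filtering process, and it gives no rate of convergence.

\subsection{Main results}

Implied constants may depend on $F$, $\pi$, $S$ and $\ep>0$.

\begin{thm}\label{thm:Q}
Suppose that $F=\Q$. There is a constant $C\ge0$ such that
\[
\cM(x)=Cx+O\bigl(x^{\frac{40}{67}+\ep}\bigr),\qquad \frac{40}{67}=\frac35-\frac1{335}.
\]
\end{thm}

\begin{thm}\label{thm:F}
Let $F$ be arbitrary. There is a constant $C\geq0$ such that
\[
\cM(x)=Cx+O\bigl(x^{1-\frac1{2n_F+2}+\ep}\bigr)
\]
and, for every $w\in C_c^\infty(0,\infty)$,
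\[
\sum_{E\in X(\cE_S)}L(\tfrac12,\pi\otimes\eta_E)\,w\Bigl(\frac{N(\ff_E^S)}x\Bigr)=Cx\int_0^\infty w(y)\d y+O_w\bigl(x^{\frac12+\ep}\bigr).
\]
We have $C>0$ unless all the central values in the family vanish.
\end{thm}

There is no restriction on the level or the archimedean type of $\pi$, and we assume neither $L(\frac12,\pi)\neq0$ nor the Ramanujan conjecture. The corresponding statement for toric periods is Corollary \ref{cor:toric}.

One expects the error $O(x^{1/2+\ep})$ without smoothing. We do not prove this. Nor have we carried the proof of Theorem \ref{thm:Q} over to other fields; Theorem \ref{thm:F} comes from a softer argument.

\subsection{Methods and related works}

Over $\Q$, first moments of quadratic twists and their derivatives have been evaluated by many authors; see for example \cite{Iw} and \cite{RS}. The closest result is that of Shen \cite{Shen}, who obtained the error $O(x^{1/2+\ep})$ in the smoothed first moment for holomorphic forms of level one. Over number fields the first moment has been studied with double Dirichlet series, notably by Friedberg and Hoffstein \cite{FH}.

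For the unsmoothed sum over $\Q$, the natural barrier is $x^{3/5}$. The central values are proportional to $|c(n)|^2$, where $n$ is squarefree and the $c(n)$ are the Fourier coefficients of a form of half-integral weight \cite{Wal1}. Even for the sum of $|c(n)|^2$ over all $n<x$, the method of Landau, Rankin and Selberg gives only the error $O(x^{3/5})$. In integral weight this exponent was first lowered by Huang \cite{Hu}; see also \cite{DLY}. Those works use the factorization $L(s,\pi\times\pi)=\zeta(s)L(s,\pi,\mathrm{Ad})$, which has no analogue in half-integral weight. We know of no earlier bound for $\cM(x)-Cx$ with exponent below $3/5$.

We remove the squarefree condition by an exact local identity (Lemma \ref{lem:sieve}), which takes the place of the filtering process. Theorem \ref{thm:F} then follows from the Rankin--Selberg method with suitable test vectors, in the spirit of \cite{BR}.

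For Theorem \ref{thm:Q} we separate $c(n)$ from $\overline{c(n)}$ by the delta symbol of \cite{DFI}, with shortened moduli as in \cite{Mu}, and apply the Voronoi formula. The result is a sum over $q$ of bilinear forms of the shape
\[
\sum_{n\equiv m\ (\mathrm{mod}\ q)}c(n)\overline{c(m)}\,e\Bigl(\frac{2q\sqrt x}{\sqrt n\pm\sqrt m}\Bigr),\qquad e(y)=e^{2\pi iy}.
\]
We next apply Cauchy's inequality and Poisson summation in $n$. Up to this point the strategy is that of Acharya, Sharma and Singh \cite{ASS} and of Huang, Sun and Zhang \cite{HSZ} for $\GL_2\times\GL_2$. The latter paper finds cancellation against a phase of size $T$ in sums of length beyond $T^{8/5}$, whereas the exponent $3/5$ corresponds to the length $T^{3/2}$. The stronger bounds of \cite{BR} and \cite{BJN} concern the phase $n^{iT}$, which is not the one that occurs here.

The additional step is to treat the off-diagonal terms as a trilinear form in $m_1$, $m_2$ and $m_1-m_2$. A Weyl shift along the diagonal preserves the congruence, and it lowers the phase to the range where a discrete form of H\"ormander's $L^2$ estimate is sharp. This adapts an argument of Xiaochun Li \cite{Li} for trilinear oscillatory integrals; see also \cite{GX}. It needs the fourth moment of $c(m)$, which comes from Heath-Brown's quadratic large sieve \cite{HB}.

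\subsection{Organization of the paper}

Section \ref{sec:mvt} collects the facts we quote and deduces the theorem for toric periods. Section \ref{sec:zeta} contains the sieve identity and the analytic properties of the Rankin--Selberg zeta function. We estimate the bilinear forms in Section \ref{sec:bil} and apply them to Fourier coefficients in Section \ref{sec:short}. The two theorems are proved in Section \ref{sec:proof}.

\section{Mean value theorems}\label{sec:mvt}

\subsection{Preliminaries}

\subsubsection{Quadratic algebras}

Enlarging $S$ divides $X(\cE_S)$ into finitely many families, on each of which $N(\ff_E^S)$ changes by a constant factor. So, in proving Theorems \ref{thm:Q} and \ref{thm:F}, we assume that $S$ contains the dyadic places and the places where $\pi$ or $F/\Q$ ramifies, and that the ring $\fo_S$ of $S$-integers is principal.

Each $E\in X(\cE_S)$ is then $F[\sqrt d]$ with $d\in\fo_S$ squarefree, and $N(\ff_E^S)=|d|_S=\prod_{v\in S}|d|_v$. Let $\cX$ be a set of such representatives $d$, taken to be squarefree integers if $F=\Q$. For any $d\in F^\times$ let $\eta_d$ be the character of $F[\sqrt d]$, and put $L_d=L^S(\frac12,\pi\otimes\eta_d)$. We have $L_d\ge0$ by \cite{Guo}. On $\cX$ the omitted Euler factors form a positive constant, so it suffices to study
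\[
\sD(s)=\sum_{d\in\cX}L_d\,|d|_S^{-s}.
\]
We may assume that $L_{d_0}\ne0$ for some $d_0\in\cX$, which we fix.

For $v\notin S$, let $q_v$ be the order of the residue field, $\alpha_v^{\pm1}$ the Satake parameters of $\pi_v$, and $\lambda_v=\alpha_v+\alpha_v^{-1}\in\R$. The exponents of all non-tempered components of $\pi$ are at most $7/64$ \cite{BB}. Also, $\sum_v\lambda_v^2q_v^{-s}$ converges for $s>1$ by Rankin--Selberg theory. For a squarefree ideal $\fa$ of $\fo_S$ put $\lambda(\fa)=\prod_{v\mid\fa}\lambda_v$, and let $\tau(\fa)$ be the number of its divisors.

\subsubsection{Metaplectic forms}

Let $\psi$ be the standard character of $\A/F$ or its inverse, and put $\psi_d(x)=\psi(dx)$. If $F=\Q$, we choose it so that $\psi_\infty(x)=e(\operatorname{sgn}(d_0)x)$. In the metaplectic cover of $\SL_2$, let $n(x)$ and $\bar n(x)$ be the upper and lower unipotent elements, and let $t(a)$ be a lift of $\operatorname{diag}(a,a^{-1})$. The preimage of the diagonal torus is abelian.

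Let $\sigma=\otimes_v\sigma_v$ be the theta lift of $\pi\otimes\eta_{d_0}$ with respect to $\psi_{d_0}$. By \cite{Wal3} (see the summary in \cite[\S3]{BM2}), it is a non-zero irreducible cuspidal representation which is unramified outside $S$. Each $\sigma_v$ is square-integrable, or is a principal series with the same exponent as $\pi_v$. Fix unit spherical vectors $\varphi_v^0$ for $v\notin S$, and put
\[
W_d(\varphi)=\int_{\A/F}\varphi(n(x))\psi(-dx)\d x,\qquad\varphi\in\sigma .
\]
Then $W_{d_0}\neq0$, and $W_{da^2}(\varphi)=\pm W_d(t(a)\varphi)$ for $a\in F^\times$. The following form of Waldspurger's theorem is in \cite[\S4]{BM2} for totally real $F$. In general it is the main theorem of \cite{Qiu}, combined with the unramified computations of \cite[\S8]{BM2}.

\begin{thm}\label{thm:wald}
Let $d_1\in\fo_S$ be squarefree with $W_{d_1}\ne0$. There are non-zero $\psi_{d_1}$-Whittaker functionals $\ell_v$ on $\sigma_v$, $v\in S$, with the following property. If $d\in\fo_S$ is squarefree and $d=d_1a_v^2$ with $a_v\in F_v^\times$ for all $v\in S$, then
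\[
|W_d(\varphi)|^2=L_d\,|d|_S^{-1}\prod_{v\in S}|\ell_v(t(a_v)\varphi_v)|^2
\]
for every $\varphi=\otimes_v\varphi_v$ with $\varphi_v=\varphi_v^0$ outside $S$.
\end{thm}

\subsection{Mean value theorem for toric periods}

Put $\theta=40/67$ if $F=\Q$, and $\theta=1-1/(2n_F+2)$ otherwise.

\begin{cor}\label{cor:toric}
Let the quaternion algebra $D$, the cusp form $\phi$, the set $S$ and the tuple $\cE_S$ be as in the main theorem of \cite[\S2.2]{SW}, whose notation we use. Let $\mathfrak c$ be the limit in that theorem for $t=1$. For every $t>0$,
\[
\sum_{\substack{E\in X(D,\cE_S)\\N(\ff_E^S)<x}}N(\ff_E^S)^{t-1}L(1,\eta_E)^2\,\alpha_{E,S}(\phi)^{-1}|\mathcal P_E(\phi)|^2=\frac{\mathfrak c}t\,x^t+O_t\bigl(1+x^{t-1+\theta+\ep}\bigr).
\]
\end{cor}

\begin{proof}
Since $D$ splits outside $S$ and each $\cE_v$ embeds in $D_v$, we have $X(D,\cE_S)=X(\cE_S)$. Let $\pi$ be the Jacquet--Langlands transfer of the representation containing $\phi$. By \cite{Wal2}, as $E$ runs over the fields in this family, $L(1,\eta_E)^2\alpha_{E,S}(\phi)^{-1}|\mathcal P_E(\phi)|^2$ is a constant multiple of $L(\frac12,\pi\otimes\eta_E)$. Apply Theorems \ref{thm:Q} and \ref{thm:F} and partial summation.
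\end{proof}

\section{Rankin--Selberg zeta function}\label{sec:zeta}

\subsection{A local identity}

Fix $v\notin S$ and drop it from the notation. Let $\varpi$ be a prime element of $\fo$. For a root of unity $\epsilon$, consider the following operators on the $n(\fo)$-fixed vectors:
\[
\mathsf U=\epsilon q\int_\fo n(x)t(\varpi)\d x,\qquad \mathsf V=(\epsilon q\,t(\varpi))^{-1}.
\]
Let $\mathsf X$ act by the Legendre symbol $(y/\varpi)$ on the $\psi_y$-eigenspace of $n(\varpi^{-1}\fo)$, for $y\in\fo/\varpi\fo$. For a suitable $\epsilon$, the usual formula for the Hecke operator $T(\varpi^2)$ (cf.\ \cite[Theorem 1.7]{Sh}) reads
\[
(\mathsf U+q^{-1/2}\mathsf X+\mathsf V)\varphi^0=\lambda\varphi^0 .
\]
Define
\begin{align*}
\varphi^1&=q^{1/2}(\lambda-\mathsf U)\varphi^0=(\mathsf X+q^{1/2}\mathsf V)\varphi^0,\\
\varphi^2&=\mathsf X^2\varphi^0=\varphi^0-q^{-1}\sum_{x\in\varpi^{-1}\fo/\fo}n(x)\varphi^0 .
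\end{align*}

Let $d$ have valuation $0$ or $1$, and put $\chi=(d/\varpi)\in\{0,\pm1\}$. Let $\ell$ be the $\psi_d$-Whittaker functional with $\ell(\varphi^0)=1$. The numbers $x_j(\varphi^i)=(\epsilon q)^j\ell(t(\varpi)^j\varphi^i)$ vanish for $j<0$. Put
\[
P^i=P^i_{v,d}(z)=\sum_{j\ge0}x_j(\varphi^i)\overline{x_j(\varphi^0)}\,z^j\qquad(i=0,1,2).
\]

\begin{lem}\label{lem:sieve}
\begin{itemize}
\item[(1)] The vector $\varphi^i$ is fixed by the subgroup $K_0(\varpi^i)$ of $\SL_2(\fo)$, and $\|\varphi^1\|\le2$, $\|\varphi^2\|\le1$.
\item[(2)] We have $(1-\lambda^2z-z^2)P^0+2\lambda q^{-1/2}zP^1-q^{-1}zP^2=1$.
\item[(3)] The coefficients of $P^1$ and $P^2$ are bounded in absolute value by those of $(1+qz)P^0$ and $P^0$, respectively.
\end{itemize}
\end{lem}

\begin{proof}
(1) The norm bounds hold because $\|\mathsf X\|\le1$ and $\|\mathsf V\|=q^{-1}$. The vector $t(\varpi)\varphi^0$ is fixed by the diagonal subgroup of $\SL_2(\fo)$ and by $\bar n(\varpi\fo)$. By the Iwahori decomposition, its average over $n(\fo)$ equals its average over $K_0(\varpi)$. This proves the invariance of $\varphi^1$.

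The vector $\varphi^2$ is visibly fixed by the upper triangular subgroup of $\SL_2(\fo)$. For $x\in\varpi^{-1}\fo$, the group $n(-x)\bar n(\varpi^2\fo)n(x)$ lies over $\SL_2(\fo)$. It is a pro-$p$ group with $p$ odd, so its splitting is unique and it fixes $\varphi^0$. Hence $\bar n(\varpi^2\fo)$ fixes $\varphi^2$.

(2) On the sequence $(x_j)_{j\geq0}$, the operators $\mathsf U$ and $\mathsf V$ are the two shifts, while $\mathsf X$ multiplies $x_0$ by $\chi$ and annihilates the other terms. Put $y_j=x_j(\varphi^0)$ for $j\ge0$, and $y_{-1}=\chi q^{-1/2}$. Then $y_0=1$ and $y_{j+1}=\lambda y_j-y_{j-1}$ for $j\ge0$. Moreover
\[
P^0=\sum_{j\ge0}y_j^2z^j,\qquad P^1=q^{1/2}B,\qquad P^2=qy_{-1}^2,\qquad\text{where }B=\sum_{j\ge0}y_{j-1}y_jz^j .
\]
The recursion gives $(1+z)B=y_{-1}+\lambda zP^0$. It also shows that $y_j^2-\lambda y_jy_{j-1}+y_{j-1}^2$ is independent of $j$, whence
\[
(1-z)\bigl((1+z)P^0-\lambda B+y_{-1}^2\bigr)=1-\lambda y_{-1}+y_{-1}^2 .
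\]
Eliminating the term $\lambda y_{-1}$ gives (2).

(3) Use $q^{1/2}|y_{j-1}y_j|\le qy_{j-1}^2+y_j^2$ for $j\ge1$, and $|\chi|\le1$.
\end{proof}

Let $\fa$ and $\fb$ be coprime squarefree ideals of $\fo_S$. For $v\notin S$ put $i(v)=1$ if $v\mid\fa$, $i(v)=2$ if $v\mid\fb$, and $i(v)=0$ otherwise. Define
\[
\xi_{\fa,\fb}(s)=\sum_{d\in\cX}L_d\,|d|_S^{-s}\prod_{v\notin S}P_{v,d}^{i(v)}(q_v^{-2s}).
\]
Multiplying the identities of Lemma \ref{lem:sieve} (2) over $v\notin S$, we obtain, for large $\Re(s)$,
\begin{equation}\label{eq:sieve}
\sD(s)=\sum_{\fa,\fb}\frac{\tau(\fa)\lambda(\fa)\mu(\fb)}{N(\fa)^{2s+\frac12}N(\fb)^{2s+1}}\,\xi_{\fa,\fb}(s)\prod_{v\notin S,\ v\nmid\fa\fb}(1-\lambda_v^2q_v^{-2s}-q_v^{-4s}).
\end{equation}

\subsection{Analytic properties}\label{sec:analytic}

Let $\Phi$ be a smooth function on $\SL_2(F)\bs\SL_2(\A)$ which is rapidly decreasing together with its derivatives. Let $\Phi_N$ be its constant term, and put
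\[
\cZ(\Phi,s)=\int_{F^\times\bs\A^\times}\Phi_N(t(a))\,|a|^{2s-2}\d^\times a\qquad(\Re(s)>1).
\]
Let $\mathbf K$ be the standard maximal compact subgroup. Let $\mathrm{ht}$ be the height function, which is $|a|^2$ at a point $n(x)t(a)k$ near the cusp.

\begin{lem}\label{lem:eis}
The function $(s-1)\cZ(\Phi,s)$ is holomorphic for $\Re(s)>\frac12$, and its value at $s=1$ is a positive multiple of $\int\Phi$. Suppose that $\Phi$ is right invariant under $\bar n(\fl\widehat\fo_F)$ for a non-zero integral ideal $\fl$. For $\frac12+\ep\le\Re(s)\le2$ and $H\ge1$ we have
\[
\frac{s-1}s\,\cZ(\Phi,s)\ll\bigl(N(\fl)H^{n_F}\bigr)^{1/2}\max_{\cY}H^{-\deg\cY}\,\|\mathrm{ht}^2\,\cY\Phi\|_2,
\]
where $\cY$ runs over the monomials of degree at most $n_F$ in a fixed basis of the Lie algebra of $\bar n(F_\infty)$.
\end{lem}

\begin{proof}
Let $\mathsf f$ be a $\mathbf K$-finite flat section of the representation induced from $|a|^{2s}$ (unnormalized induction), of norm one in $L^2(\mathbf K)$. Let $E(s)$ be its Eisenstein series and $\mathsf f+\mathsf M(s)\mathsf f$ the constant term. The only possible pole of $E(s)$ in $\Re(s)>\frac12$ is a simple one at $s=1$, with constant residue. By unfolding, $\int\Phi E(s)$ is a constant multiple of $\int_{\mathbf K}\cZ(k\Phi,s)\mathsf f(k)\d k$.

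Let $E^*(s)$ be the truncation of $E(s)$ at a fixed large height $y$, and put $\delta=2\Re(s)-1$. With suitably normalized measures, the Maass--Selberg relation \cite[Chapter IV]{MW} gives
\[
0\le\|E^*(s)\|^2\le\frac{y^{\delta}-y^{-\delta}\|\mathsf M(s)\mathsf f\|^2}{\delta}+\frac{\|\mathsf M(s)\mathsf f\|}{|\Im(s)|}.
\]
Hence $\|\mathsf M(s)\mathsf f\|$ and $\|E^*(s)\|$ are $O(1+|\Im(s)|^{-1})$ in closed vertical strips to the right of $\frac12$, uniformly in $\mathsf f$. Near the real axis, multiply by $(s-1)(s-s_1)(s-s_2)$ and apply the maximum principle on a disc with real diameter $[s_1,s_2]$. Thus both norms are $O(|s|/|s-1|)$. By duality, the function $k\mapsto\cZ(k\Phi,s)$ continues meromorphically as an element of $L^2(\mathbf K)$, with norm $\ll|s/(s-1)|\,\|\mathrm{ht}^2\Phi\|_2$.

By the Iwasawa decomposition, the same bound holds for the $L^2$ norm of $x\mapsto\cZ(\bar n(x)\Phi,s)$ on a fixed compact subset of $\A$. This function is invariant under $\fl\widehat\fo_F$, and its archimedean derivatives are obtained by replacing $\Phi$ with $\cY\Phi$. The Sobolev inequality on the ball of radius $H^{-1}$ in $F_\infty$ now gives the assertions at $x=0$.
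\end{proof}

\begin{prop}\label{prop:soft}
The function $(s-1)\xi_{\fa,\fb}(s)$ is holomorphic for $\Re(s)>\frac12$, and $\xi_{1,1}(s)$ has a pole at $s=1$. For $\frac12+\ep\le\Re(s)\le2$,
\[
\frac{s-1}s\,\xi_{\fa,\fb}(s)\ll\tau(\fa)N(\fa\fb^2)^{1/2}|s|^{n_F}.
\]
\end{prop}

\begin{proof}
For $v\in S$ and $\omega\in C_c^\infty(d_0F_v^{\times2})$, write $\omega(y)=\int\hat\omega(x)\psi(xy)\d x$ and put $[\omega]=\int\hat\omega(x)\sigma_v(n(x))\d x$. This operator has norm at most $\sup|\omega|$. For any $\psi_d$-Whittaker functional $\ell$ we have $\ell(t(a)[\omega]\varphi_v)=\omega(da^2)\ell(t(a)\varphi_v)$.

Take $\ell_v$ from Theorem \ref{thm:wald} with $d_1=d_0$, and fix smooth vectors $\varphi_v^*$ with $\ell_v(\varphi_v^*)\ne0$. If $v\in S$ is finite, we take $\varphi_v^*$ to be an eigenvector of the preimage of the compact diagonal torus, and we let $\omega_v=\omega_v'$ be the characteristic function of $d_0\fo_v^{\times2}$. If $v$ is archimedean, we fix $\omega_v\ge0$ with $\omega_v(d_0)>0$, and put $\omega_v'(y)=\omega_v(y)|y|_v^{-it_0}$ with $t_0\in\R$. Set
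\[
\varphi=\bigotimes_{v\in S}[\omega_v]\varphi_v^*\otimes\bigotimes_{v\notin S}\varphi_v^0,\qquad
\varphi'=\bigotimes_{v\in S}[\omega'_v]\varphi_v^*\otimes\bigotimes_{v\notin S}\varphi_v^{i(v)},\qquad\Phi=\varphi'\overline\varphi .
\]
We have $\Phi_N(g)=\sum_{d\in F^\times}W_d(g\varphi')\overline{W_d(g\varphi)}$, and only the square classes of $\cX$ contribute when $g=t(a)$. Unfolding and Theorem \ref{thm:wald} show that $\cZ(\Phi,s)$ is a positive constant times
\[
\xi_{\fa,\fb}(s)\prod_{v\in S}\int_{F_v^\times}(\omega_v'\omega_v)(d_0a^2)\,|\ell_v(t(a)\varphi_v^*)|^2\,|d_0a^2|_v^{s-1}\d^\times a .
\]
The local integrals are entire, and they have absolute value $\asymp1$ when $\Im(s)=t_0$ and $\Re(s)$ is bounded.

Since $\mathrm{Ad}(n(-x))\cY$ is a polynomial in $x$ of degree at most $2\deg\cY$, the norm of $\cY[\omega'_v]\varphi_v^*$ is controlled by the derivatives of $\omega'_v$ up to that order. Hence $\|\cY\varphi'\|\ll\tau(\fa)(1+|t_0|)^{2\deg\cY}$. The form $\varphi$ is fixed, and it is rapidly decreasing together with its derivatives. Apply Lemma \ref{lem:eis} with $H=(1+|t_0|)^2$ and $N(\fl)\asymp N(\fa\fb^2)$. For the pole of $\xi_{1,1}$ take $t_0=0$, so that $\Phi=|\varphi|^2$.
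\end{proof}

\section{Bilinear forms}\label{sec:bil}

In this section and the next, $X$ is large and all size parameters lie between two fixed powers of $X$. We write $A\lesssim B$ for $A\ll X^\ep B$, where $\ep$ is arbitrarily small and may change from line to line. A quantity is \emph{negligible} if it is $O(X^{-i})$ for every $i$. A function of non-zero real variables is \emph{inert} if its derivatives of each order, with respect to the logarithms of their absolute values, are $O(1)$. For real numbers, $m_1\equiv m_2\pmod q$ means $m_1-m_2\in q\Z$.

Fix a positive integer $N_0$. Let $q\ge1$ be an integer, and let $\vartheta\in\R$, $T\ge1$, $u_0,v_0\gg1$ and $\rho>0$. Let $\cV(u,v)$ be an inert function of $u$, $v$, $u+v$ and $u-v$. We assume that on its support these four quantities have fixed signs and fixed orders of magnitude, with
\[
|u|\asymp u_0,\qquad|v|\asymp v_0,\qquad|u-v|\asymp\rho .
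\]
Write $n=u^2$ and $m=v^2$. For a real number $A$ with $|A|\asymp T\rho$, put
\[
\cB=\sum_{m\in N_0^{-1}\Z}\ \sum_{n\equiv m+\vartheta\ (\mathrm{mod}\ q)}\alpha(n)\beta(m)\cV(u,v)\,e\Bigl(\frac A{u-v}\Bigr).
\]
Here $\alpha$ is arbitrary, while $\beta$ is supported on $m\asymp v_0^2$ and satisfies $\sum|\beta(m)|^4\lesssim v_0^2$. In particular $\|\beta\|_2\lesssim v_0$.

\begin{prop}\label{prop:bil}
We have $\cB\lesssim\Lambda v_0\|\alpha\|_2$ for each of the following values of $\Lambda$.
\begin{itemize}
\item[(1)] In all cases, with $P=\max(u_0,v_0)\rho/q$,
\[
\Lambda^2=1+PT^{1/2}+P^2T^{-1/2}.
\]
\item[(2)] If $u_0v_0\lesssim T$ and $v_0\le cu_0$ for a sufficiently small constant $c>0$, then, with $\Omega=Tv_0/u_0$,
\[
\Lambda^2=1+\frac{u_0^2}q+\Omega^{1/2}\Bigl(\frac{v_0^2}q\Bigr)^{3/4}+\frac\Omega{q^{1/2}}.
\]
\end{itemize}
\end{prop}

\begin{proof}
By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
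|\cB|^2\le\|\alpha\|_2^2\sum_{m_1\equiv m_2\ (\mathrm{mod}\ q)}\beta(m_1)\overline{\beta(m_2)}\,G(m_1,m_2),
\end{equation}
where
\[
G(m_1,m_2)=\sum_{n\equiv m_1+\vartheta\ (\mathrm{mod}\ q)}\cV(u,v_1)\overline{\cV(u,v_2)}\,e(\Phi(n)),\qquad\Phi(n)=\frac A{u-v_1}-\frac A{u-v_2}.
\]

(1) We prove that $\cB\ll\Lambda\|\alpha\|_2\|\beta\|_2$. This claim is symmetric in $n$ and $m$, so after a smooth partition in $v/u$ we may assume $|v|\le2|u|$ on the support. The sum $G$ has $O(1+P)$ terms, and its weight has bounded variation.

Suppose that $|m_1-m_2|=ql$ with $l\ge1$, and that $G\ne0$. Then $\delta=|v_1-v_2|/\rho$ satisfies $l/P\ll\delta\ll1$. From
\[
\Phi''(n)=A\int_{v_2}^{v_1}\frac{4u-v}{2u^3(u-v)^4}\d v
\]
we get $q^2|\Phi''(n)|\asymp T\delta P^{-2}$. Van der Corput's second derivative test gives $G\ll T^{1/2}+P^{3/2}(Tl)^{-1/2}$. Summing over $l\ll P$ and adding the diagonal, we find $\sum_{m_2}|G(m_1,m_2)|\ll\Lambda^2$. The claim follows from \eqref{eq:cauchy}.

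(2) Now $|u\pm v|\asymp u_0$, so $\cV$ is an inert function of $n$ and $m$. Dividing $\beta$ into $O(1)$ pieces, we may assume that it is supported on an interval of length $cv_0^2$. The terms with $|m_1-m_2|\lesssim1$ contribute $\lesssim v_0^2(1+u_0^2/q)$ to the sum in \eqref{eq:cauchy}. We divide the remaining terms smoothly into blocks on which $m_1-m_2$ has a fixed sign and size $H$, where $q\ll H\ll cv_0^2$. Put
\[
Y=\Omega H/v_0^2,\qquad P_1=H/q .
\]
Since $u_0v_0\lesssim T$, we have $v_0^2\lesssim\Omega$. The blocks with $Y\lesssim1$ have therefore been accounted for, and we assume $Y\ge X^\ep$.

\smallskip
\emph{Poisson summation.} Use the coordinates $x=n/u_0^2$, $y=m_2/v_0^2$ and $z=(m_1-m_2)/H$, which all have size $1$. Then
\[
\Phi(n)=\frac{A(m_1-m_2)}{(v_1+v_2)(u-v_1)(u-v_2)}=Y\Bigl(\frac{c_1z}{x\sqrt y}+O(c)\Bigr),\qquad|c_1|\asymp1,
\]
and the error term remains $O(c)$ after any fixed number of differentiations. Poisson summation gives
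\[
G(m_1,m_2)=\frac{u_0^2}q\sum_{k\in\Z}e\Bigl(\frac{k(m_2+\vartheta)}q\Bigr)\int\cV(u,v_1)\overline{\cV(u,v_2)}\,e\Bigl(\Phi(u_0^2x)-\frac{ku_0^2x}q\Bigr)\d x .
\]
By integration by parts, only the $O(Yq/u_0^2)$ integers $k$ of one sign with $|k|\asymp Yq/u_0^2$ are not negligible. For these we apply stationary phase with parameters \cite{KPY}. Up to a negligible error, the integral is $Y^{-1/2}e(Y\Phi^*(y,z))\cW(y,z)$, where $Y\Phi^*$ is the critical value, and $\Phi^*$ and $\cW$ have bounded derivatives. We absorb the cutoff in $z$ into $\cW$. By the implicit function theorem,
\[
\Phi^*(y,z)=c_2|z|^{1/2}y^{-1/4}+O(c),\qquad|c_2|\asymp1,
\]
again together with derivatives. For small $c$ it follows that
\begin{equation}\label{eq:nondeg}
|\partial_y\partial_z^2\Phi^*|\asymp1
\end{equation}
on a rectangle containing the support of $\cW$. The contribution of the block is thus $\ll Y^{1/2}\max_k|\cO_k|$, where
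\[
\cO_k=\sum_{h\in q\Z}\sum_m\beta(m+h)\overline{\beta(m)}\,e\Bigl(\frac{km}q+Y\Phi^*\Bigl(\frac m{v_0^2},\frac hH\Bigr)\Bigr)\cW\Bigl(\frac m{v_0^2},\frac hH\Bigr).
\]

\smallskip
\emph{The shift along the diagonal.} Put $J=\lceil X^{-\ep'}v_0^4/(q\Omega)\rceil$. Since $v_0^2\lesssim\Omega$, we can choose an arbitrarily small $\ep'>0$ so that $J\ll v_0^2$. Apply Cauchy's inequality in $h$ and the Weyl--van der Corput inequality in $m$, keeping the sum over $h$ inside. The factor $e(km/q)$ becomes the constant $e(kj/q)$, and we obtain
\begin{equation}\label{eq:weyl}
|\cO_k|^2\ll\frac{P_1v_0^2}J\sum_{|j|<J}\Bigl|\sum_{m_1\equiv m_2\ (\mathrm{mod}\ q)}\beta_j(m_1)\overline{\beta_j(m_2)}\,e(\Phi_j)\cW_j\Bigr|.
\end{equation}
Here $\beta_j(m)=\beta(m+j)\overline{\beta(m)}$, so that $\|\beta_j\|_2^2\lesssim v_0^2$, and
\[
\Phi_j=Y\bigl(\Phi^*(y+j/v_0^2,z)-\Phi^*(y,z)\bigr),\qquad\cW_j=\cW(y+j/v_0^2,z)\overline{\cW(y,z)}.
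\]
Put $Y_j=Y|j|/v_0^2$. By the choice of $J$, we have $Y_j\le X^{-\ep'}P_1$ for $|j|<J$, and $Y_J\ge X^{-\ep'}P_1$. Note that $\partial_{m_1}=H^{-1}\partial_z$ and $\partial_{m_2}=v_0^{-2}\partial_y-H^{-1}\partial_z$. Since $H\ll cv_0^2$, \eqref{eq:nondeg} shows that for $j\ne0$,
\[
|\partial_{m_1}\partial_{m_2}\Phi_j|\asymp Y_jH^{-2}.
\]
The derivatives of $\Phi_j$ and $\cW_j$ of order $i$ in $(m_1,m_2)$ are $O(Y_jH^{-i})$ and $O(H^{-i})$, respectively.

Let $\mathsf A_j$ be the matrix $(e(\Phi_j)\cW_j)$, with $m_1,m_2$ in one residue class modulo $q$. Trivially $\|\mathsf A_0\|\ll P_1$. For $j\ne0$, the entry of $\mathsf A_j\mathsf A_j^*$ at $(m_1,m_1+ql)$ vanishes unless $l\ll P_1$. It is a smooth sum of length $O(P_1)$. The derivative of its phase with respect to $m_2/q$ has size $Y_j|l|P_1^{-2}$, which is $O(X^{-\ep'})$. Poisson summation and two integrations by parts bound the entry by $O(P_1(1+Y_j|l|/P_1)^{-2})$. Summing over $l$ gives $\|\mathsf A_j\|\ll P_1Y_j^{-1/2}$. Therefore \eqref{eq:weyl} yields
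\[
|\cO_k|^2\lesssim P_1^2v_0^4\bigl(J^{-1}+Y_J^{-1/2}\bigr)\lesssim v_0^4\bigl(P_1^2q\Omega v_0^{-4}+P_1^{3/2}\bigr).
\]
Finally $Y\ll\Omega$ and $P_1\ll v_0^2/q$, so $Y^{1/2}|\cO_k|\lesssim v_0^2\Lambda^2$, as required.
\end{proof}

\section{Short sums of Fourier coefficients}\label{sec:short}

In this section $F=\Q$, and $a,b$ are coprime squarefree positive integers prime to $S$.

\subsection{Coefficients at the cusps}

Take $\varphi$ and $\varphi'$ as in the proof of Proposition \ref{prop:soft}, except that at the real place we use one and the same weight vector in both. They define Maass cusp forms $g$ and $f=f_{a,b}$, respectively, of half-integral weight; this includes the holomorphic and antiholomorphic cases.

By Lemma \ref{lem:sieve} (1) and the choice of vectors at $S$, there is a fixed integer $N_0$, whose prime divisors are the primes in $S$, with the following properties. Put
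\[
M=N_0ab^2 .
\]
The form $g$ has a unitary multiplier system on $\Gamma_0(N_0)$, and $f$ has the same multiplier system on $\Gamma_0(M)$. For $\gamma\in\SL_2(\Z)$, the forms $g|\gamma$ and $f|\gamma$ have periods $N_0$ and $M$. Also $\|f\|\ll\tau(a)$ for the probability measure. We write
\[
(f|\gamma)(x+iy)=\sum_{0\ne n\in M^{-1}\Z}c_{f|\gamma}(n)\,|n|^{-1/2}\,\mathsf W(ny)\,e(nx),
\]
and similarly for $g$, where $\mathsf W$ is the Whittaker function of the weight vector. If $\sigma_\infty$ has no Whittaker model for one sign, the coefficients of that sign are $0$. By Theorem \ref{thm:wald}, after rescaling the weight vector,
\begin{equation}\label{eq:classical}
\sum_{n\ge1}c_f(n)\overline{c_g(n)}\,n^{-s}=d_S^{-s}\xi_{a,b}(s),\qquad d_S=\prod_{p\in S}|d_0|_p^{-1}.
\end{equation}

We use the Voronoi formula in the following form. If $\gamma=\left(\begin{smallmatrix}\bar h&*\\r&h\end{smallmatrix}\right)$ with $r\ge1$, and $w\in C_c^\infty(0,\infty)$, then
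\begin{equation}\label{eq:voronoi}
\sum_{n\ge1}c_f(n)e\Bigl(\frac{\bar hn}r\Bigr)w(n)=\frac{\pm1}r\sum_{n\ne0}c_{f|\gamma}(n)e\Bigl(-\frac{hn}r\Bigr)\int_0^\infty w(x)\cJ\Bigl(\frac{nx}{r^2}\Bigr)\d x .
\end{equation}
The same formula holds for $g$ with the same sign, which depends only on the lift of $\gamma$. It follows from the Bruhat decomposition of $\gamma$ and the Bessel kernel of the Weyl element in the Kirillov model of $\sigma_\infty$; see \cite{BM1} and \cite{AC}. The function $\cJ$ depends only on $\sigma_\infty$. It satisfies $\cJ(x)\ll|x|^{-1/4}$ for all $x\ne0$, it decays rapidly as $x\to-\infty$, and for $x\ge1$ it equals $x^{-1/4}\sum_\pm e(\pm2\sqrt x)V_\pm(x)$ with $V_\pm$ inert.

For each point of $\mathbb P^1(\Z/M\Z)$, choose $\gamma\in\SL_2(\Z)$ whose bottom row represents it. If $(r,h,M)=1$, put $\alpha_{r,h}=c_{f|\gamma}$ and $\beta_{r,h}=\overline{c_{g|\gamma}}$, where $\gamma$ belongs to the point $(r:h)$. Otherwise put $\alpha_{r,h}=\beta_{r,h}=0$. The product $\alpha_{r,h}(n)\beta_{r,h}(m)$ does not depend on the choice of $\gamma$, because the multipliers cancel. There are only $O(1)$ different sequences $|\beta_{r,h}|$.

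\begin{lem}\label{lem:coef}
Let $Y\ge1$.
\begin{itemize}
\item[(1)] We have $\sum_{0<m\le Y}|\beta_{r,h}(m)|^4\ll Y^{1+\ep}$.
\item[(2)] For every $r$, we have $\sum_{h\bmod M}\sum_{|n|\le Y}|\alpha_{r,h}(n)|^2\ll M^{1+\ep}(r,M)Y$.
\item[(3)] For every integer $q\neq0$,
\[
\sum_{r,h\bmod M}\Bigl(\sum_{|n|\le Y,\ n\in qr/M+N_0^{-1}\Z}|\alpha_{r,h}(n)|^2\Bigr)^{1/2}\ll M^{3/2+\ep}(q,M)^{1/2}Y^{1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) The form $g|\gamma$ comes from one of finitely many vectors which are spherical outside $S$. Write $\operatorname{sgn}(d_0)m=dk^2$, where $d$ is a squarefree integer and $k>0$ has bounded denominator. The exponents of $\sigma_p$ show that its Whittaker functions at $t(p^j)$ are $O((j+1)p^{-j+7j/64})$ for $j\geq0$. For $p\notin S$ this holds uniformly, by the recursion for $y_j$. Applying Theorem \ref{thm:wald} to each of the finitely many square classes at $S$, we get $|c_{g|\gamma}(m)|^2\ll L_dk^{1/4}$.

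It remains to recall that $\sum_{|d|\le Y}L_d^2\ll Y^{1+\ep}$. Heath-Brown \cite{HB} proved that
\[
\sum_{d\le Y}\Bigl|\sum_{n\le Y'}a_n\Bigl(\frac nd\Bigr)\Bigr|^2\ll(YY')^\ep(Y+Y')\sum_n|a_n|^2
\]
for odd squarefree $d$ and $n$. In the approximate functional equation, which has length $Y^{1+\ep}$, write $n=n_1n_2$ with $n_1$ squarefree, $n_2$ squarefull and $(n_1,n_2)=1$. Apply the large sieve and the Rankin--Selberg bound to the sum over $n_1$. The sum $\sum|\lambda_\pi(n_2)|n_2^{-1/2-\ep}$ of Hecke eigenvalues converges, by the Rankin--Selberg bound for the squares of primes and by \cite{BB} for the higher powers.

(2) The average of $|f|\gamma|^2$ over $\Gamma_0(M)\bs\SL_2(\Z)$ is invariant under $\SL_2(\Z)$ and has mean $\|f\|^2$. The region $0\le x\le1$, $y\ge1/Y$ covers the modular surface $O(Y)$ times. Integrating over it and using Parseval's identity, we obtain
\begin{equation}\label{eq:parseval}
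\sum_{r,h\bmod M}\ \sum_{|n|\le Y}|\alpha_{r,h}(n)|^2\ll M^{2+\ep}Y .
\end{equation}
The sequence $\alpha_{r,h}$ is unchanged when $(r,h)$ is multiplied by a unit modulo $M$. Hence the sum in (2) is the same for all the $\gg M^{1-\ep}/(r,M)$ unit multiples of $r$. This proves (2).

(3) Under multiplication by units, the class of $qr/M$ modulo $N_0^{-1}\Z$ takes $\gg M^{1-\ep}/((q,M)(r,M))$ values, each equally often. So, if $\Sigma_{r,h}$ is the inner sum in (3), then \eqref{eq:parseval} gives $\sum_{r,h}\Sigma_{r,h}/(r,M)\ll M^{1+\ep}(q,M)Y$. Now use Cauchy's inequality and $\sum_{r,h}(r,M)\ll M^{2+\ep}$.
\end{proof}

\subsection{The main estimate}

Define $\nu_{a,b}(n)$ by
\begin{equation}\label{eq:nu}
\sum_{n\ge1}\nu_{a,b}(n)n^{-s}=\sum_{(k,M)=1}k^{-2s}\sum_{n\ge1}c_f(n)\overline{c_g(n)}\,n^{-s}.
\end{equation}
Fix a smooth function $V$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$.

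\begin{prop}\label{prop:main}
Let $M\le X$ and $X^{1/20}\le T\le X^{1/2}$. Let $\Psi$ be a function whose Fourier transform is supported in $\frac12\le|y|\le2$ and has bounded derivatives of each order. Put $W(x)=\Psi(Tt)V(t)$, where $t=\sqrt{x/X}-1$. Then
\[
\cS=\sum_n\nu_{a,b}(n)W(n)\lesssim M^{\frac{37}{34}}X^{\frac7{34}}T^{\frac{33}{34}}+M^{\frac38}X^{\frac9{16}}.
\]
\end{prop}

\begin{proof}
Put $U=X^{1/2}$ and $Z=U/M$. The assertion is
\begin{equation}\label{eq:goal}
\cS\lesssim M^{3/2}\bigl(Z^{7/17}T^{33/34}+Z^{9/8}\bigr).
\end{equation}
Terms of size $M^{1/2}U=M^{3/2}Z$ are admissible. Let $Z_0$ be the point of $[T^{4/5},T^2]$ nearest to $Z$, and put
\[
K=Z_0^{2/17}T^{12/17},\qquad R=U/K^{1/2}.
\]
Then $T^{4/5}\le K\le T$.

\smallskip
\emph{Step 1. The delta symbol.} Take even smooth functions $w_0$ and $w_1$, supported in $|x|\le1$ and $1\le|x|\le2$ respectively, with $w_0(0)=1$ and $\int_0^\infty w_1=1$. Put $\Delta(x,y)=w_1(x)w_0(y)-w_0(x)w_1(y)$. By the symmetry between complementary divisors, for $l\in\Z$ and $k\geq1$ we have
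\[
\frac kR\sum_{c\ge1,\ c\mid l}\Delta\Bigl(\frac{kc}R,\frac{kl}{cR}\Bigr)=\kappa_k\mathbf 1_{l=0},\qquad\kappa_k=\frac kR\sum_{c\ge1}w_1\Bigl(\frac{kc}R\Bigr)\ll1 .
\]
In $\cS=\sum_{(k,M)=1}\sum_nc_f(n)\overline{c_g(n)}W(k^2n)$ we insert the factor $\kappa_k$. By Poisson summation, $\kappa_k-1$ is negligible unless $R\lesssim k$, in which case $n\lesssim K$. By Lemma \ref{lem:coef} (1) and (2) with $r=0$, the resulting error is
\[
\ll\sum_{n\lesssim K}|c_f(n)c_g(n)|\Bigl(1+\frac U{T\sqrt n}\Bigr)\lesssim M^{1/2}\Bigl(K+\frac{U\sqrt K}T\Bigr)\ll M^{1/2}U .
\]

Now separate $c_f(n)$ from $\overline{c_g(m)}$ by the identity with $l=n-m$. Detect the condition $c\mid l$ by additive characters, and write $c=jr'$, where $r'$ is the reduced denominator. Apply \eqref{eq:voronoi} to both sums, with bottom row $(r',h')$. The pairs $(r,h)=(kr',kh')$ are exactly those with $(r,h,M)=1$, and $(r:h)=(r':h')$. After rescaling both variables of integration by $k^2$, all other dependence on $k$ disappears, and we get
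\[
\sum_{j,r\ge1}\sum_{n,m}I_{j,r}(n,m)\,\frac1r\sum_{h\bmod r}\alpha_{r,h}(n)\beta_{r,h}(m)\,e\Bigl(-\frac{(n-m)h}r\Bigr),
\]
where
\[
I_{j,r}(n,m)=\frac1{Rjr^2}\iint W(x)\Delta\Bigl(\frac{jr}R,\frac{x-y}{jrR}\Bigr)\cJ\Bigl(\frac{nx}{r^2}\Bigr)\overline{\cJ\Bigl(\frac{my}{r^2}\Bigr)}\d x\d y .
\]
The summand has period $r$ in $h$. We average over $h$ modulo $rM$ instead, and sum first within each class modulo $M$. This forces $r\mid M(n-m)$. Up to an admissible error,
\begin{equation}\label{eq:dual}
\cS=\frac1M\sum_{j,r\ge1}\ \sum_{h\bmod M}\ \sum_{q\in\Z}e\Bigl(-\frac{qh}M\Bigr)\sum_{n-m=qr/M}\alpha_{r,h}(n)\beta_{r,h}(m)I_{j,r}(n,m).
\end{equation}

\smallskip
\emph{Step 2. The integral.} On the support we have $jr\le2R$ and $|x-y|\le4X/K$. Hence $x\asymp y\asymp X$ and $X/r^2\gg K$. The terms with $m<0$ or $n<-1$ are thus negligible. Integration by parts in $y$ restricts $m$ to $m\lesssim K/j^2$. In all cases,
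\begin{equation}\label{eq:Itriv}
I_{j,r}(n,m)\ll UT^{-1}|nm|^{-1/4}.
\end{equation}

Let $n,m\ge1/N_0$. Insert the expansion of $\cJ$, and write $u=\pm\sqrt n$ and $v=\pm\sqrt m$ for the four choices of signs. Substitute $\sqrt x=U(1+t_1/T)$ and $\sqrt y=\sqrt x-t_2jrR/U$. The phase becomes
\[
\frac{2(u\sqrt x+v\sqrt y)}r=\frac{2U(u+v)}r+\frac{2U(u+v)}{rT}\,t_1-\frac{2jv}{\sqrt K}\,t_2 .
\]
The amplitude is $UT^{-1}|uv|^{-1/2}\Psi(t_1)$ times a compactly supported function of $(t_1/T,t_2)$, which has bounded derivatives and is inert in $u$, $v$, $r$. By the support of $\hat\Psi$, the integral over $t_1$ is negligible unless $|u+v|\asymp rT/U$. Up to a negligible error, therefore,
\begin{equation}\label{eq:I}
I_{j,r}(n,m)=\frac UT\sum_{\pm,\pm}|uv|^{-1/2}\,e\Bigl(\frac{2U(u+v)}r\Bigr)\cV_j(u,v,r),
\end{equation}
where $\cV_j$ is an inert function of $u$, $v$, $u+v$ and $r$, supported on
\begin{equation}\label{eq:support}
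|u+v|\asymp\frac{rT}U,\qquad|v|\lesssim\frac{\sqrt K}j,\qquad|u|\lesssim\frac T{j\sqrt K}.
\end{equation}
The last condition follows from the first two, because $jr\le2R$ and $K\le T$.

\smallskip
\emph{Step 3. The terms with $q=0$.} Here $u=v$. The average of $\alpha_{r,h}(m)\beta_{r,h}(m)$ over $h$ depends on $r$ only through $(r,M)$. We fix this divisor by M\"obius inversion. The sum over $r$ then becomes a combination of $\lesssim1$ sums $\sum_le(T'l_0/l)V_1(l/l_0)$, where $|T'|\asymp T$ and $V_1$ is an inert function supported on $x\asymp1$. Such a sum is negligible by Poisson summation if $l_0$ exceeds a large multiple of $T$. Otherwise it is $O(T^{1/2})$ by the second derivative test. By Lemma \ref{lem:coef} (1) and (2), these terms contribute $\lesssim UT^{-1/2}M^{1/2}K^{1/2}\le M^{1/2}U$.

\smallskip
\emph{Step 4. The trivial bound.} Consider the terms with $q\ne0$ and $|n|\le Y$, where $Y\ge1$. Fix $\delta=(r,M)$. The average of $|\alpha_{r,h}(n)|$ over $h$ depends only on $\delta$ and $n$; call it $A_\delta(n)$. Lemma \ref{lem:coef} (2) gives $\sum_{|n|\le Y}A_\delta(n)^2\lesssim\delta Y$. Since $\delta\mid M(n-m)$ and $m\in N_0^{-1}\Z$, the number $n$ is a multiple of $\delta/(N_0M)$. Summing over such $n$, we get
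\[
\sum_nA_\delta(n)|n|^{-1/4}\lesssim(\delta Y)^{1/2}\bigl(MY^{1/2}/\delta\bigr)^{1/2}=M^{1/2}Y^{3/4}.
\]
For given $n\ne m$ there are $\lesssim1$ values of $r$. By \eqref{eq:Itriv}, the terms under consideration contribute $\lesssim M^{1/2}UT^{-1}(YK)^{3/4}$.

Taking $Y=1$, we see that the terms with $|n|\le1$ are admissible. Taking $Y=X^\ep T^2/K$ covers all terms and gives $\cS\lesssim M^{3/2}ZT^{1/2}$. This proves \eqref{eq:goal} when $Z\le T^{4/5}$.

\smallskip
\emph{Step 5. The terms with $q\ne0$ and $n>1$.} Since $r=M(u^2-v^2)/q$, the phase in \eqref{eq:I} equals $2Zq/(u-v)$. Fix $j$. By a smooth dyadic partition, fix also the signs and sizes of $u$, $v$ and $u\pm v$, with $u_0$, $v_0$, $\rho$ as in Section \ref{sec:bil}. The first condition in \eqref{eq:support} becomes
\[
|q|\asymp Q=T\rho/Z .
\]
If $Z\ge T^2$, then $Q\lesssim K^{-1/2}$ and there are no such terms. So we assume $T^{4/5}\le Z\le T^2$, that is, $Z_0=Z$.

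For fixed $q$ and fixed classes of $r$ and $h$ modulo $M$, the sum over $n,m$ is a form $\cB$ with modulus $|q|$, $\vartheta=qr/M$ and $A=2Zq$. Apply Proposition \ref{prop:bil} and Lemma \ref{lem:coef} (1), (3), and note that $\sum_{|q|\asymp Q}(q,M)^{1/2}\lesssim Q$. The contribution to \eqref{eq:dual} is
\[
\lesssim\frac ZT(u_0v_0)^{-1/2}\cdot QM^{3/2}u_0\cdot v_0\Lambda=M^{3/2}\bigl(u_0v_0\rho^2\Lambda^2\bigr)^{1/2}.
\]
If $v_0\le cu_0$, then $\rho\asymp u_0$, and Proposition \ref{prop:bil} (2) gives
\[
u_0v_0\rho^2\Lambda^2\ll u_0^3v_0+ZT^{-1}u_0^4v_0+Z^{\frac34}T^{-\frac14}u_0^{\frac74}v_0^3+Z^{\frac12}T^{\frac12}u_0^{\frac32}v_0^2 .
\]
If $v_0>cu_0$, then $\rho\ll v_0$ and $P\asymp Zv_0/T$, and Proposition \ref{prop:bil} (1) gives
\[
u_0v_0\rho^2\Lambda^2\ll v_0^4+ZT^{-\frac12}v_0^5+Z^2T^{-\frac52}v_0^6 .
\]
Each monomial has total degree at least $\frac72$ in $(u_0,v_0)$. By \eqref{eq:support}, the sum over $j$ therefore converges. The total contribution is $\lesssim M^{3/2}\Xi^{1/2}$, where
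\[
\Xi=\frac{T^3}K+\frac{ZT^3}{K^{3/2}}+Z^{\frac34}T^{\frac32}K^{\frac58}+Z^{\frac12}T^2K^{\frac14}+K^2+\frac{ZK^{5/2}}{T^{1/2}}+\frac{Z^2K^3}{T^{5/2}}.
\]
Write $T=Z^y$ with $\frac12\le y\le\frac54$. The seven terms are the powers of $Z^{1/17}$ with exponents
\[
39y-2,\quad14+33y,\quad14+33y,\quad9+37y,\quad4+24y,\quad22+\tfrac{43}2y,\quad40-\tfrac{13}2y .
\]
The first five are at most $14+33y$, and so is the sixth if $y\ge\frac34$. The sixth for $y\le\frac34$, and the seventh, are at most $17\cdot\frac94$. Hence $\Xi\ll Z^{14/17}T^{33/17}+Z^{9/4}$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the mean value theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:F}}

Insert Proposition \ref{prop:soft} into \eqref{eq:sieve}. The series
\[
\sum_\fa\tau(\fa)^2|\lambda(\fa)|N(\fa)^{-2\Re(s)},\qquad\sum_\fb N(\fb)^{-2\Re(s)},\qquad\sum_v\lambda_v^2q_v^{-2\Re(s)}
\]
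converge for $\Re(s)>\frac12$. So $(s-1)\sD(s)$ is holomorphic there, and $\frac{s-1}s\sD(s)\ll|s|^{n_F}$ for $\frac12+\ep\le\Re(s)\le2$. Mellin inversion gives the smoothed formula, with $C$ a positive multiple of the residue of $\sD$ at $s=1$.

Since $L_d\ge0$, the sharp sum lies between two smoothed sums whose weights fall from $1$ to $0$ on an interval of length $x/T$. The Mellin transforms of these weights are $O(x^{\Re(s)}|s|^{-1}(1+|s|/T)^{-i})$ for every $i$. Hence
\[
\cM(x)=Cx+O\bigl(x/T+x^{1/2+\ep}T^{n_F}\bigr),
\]
and we take $T=x^{1/(2n_F+2)}$.

Finally, $\sD(s)$ converges for $s>1$ by Landau's lemma. The products $\prod_vP^0_{v,d}(q_v^{-2})$ are bounded uniformly in $d$, by \cite{BB}. Thus $\xi_{1,1}(s)\ll\sD(s)$ for real $s>1$. Since $\xi_{1,1}$ has a pole at $s=1$, we get $C>0$. \qed

\subsection{Proof of Theorem \ref{thm:Q}}

Let $\theta=40/67$, and let $C_{a,b}$ be the residue of \eqref{eq:nu} at $s=1$.

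\begin{lem}\label{lem:sharp}
We have $C_{a,b}\ll a^\ep$ and, for all $X>0$,
\[
\sum_{n<X}\nu_{a,b}(n)=C_{a,b}X+O\bigl(M^{\frac{37}{67}+\ep}X^{\theta+\ep}\bigr).
\]
\end{lem}

\begin{proof}
Put $T_0=X^{27/67}M^{-37/67}$, so that $X/T_0=M^{37/67}X^\theta$. Suppose first that $T_0\ge10$; then $M\le X$. Let $\Theta$ be a fixed smooth monotone function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. We claim that
\begin{equation}\label{eq:smoothed}
\sum_n\nu_{a,b}(n)\,\Theta\bigl(T_0(\sqrt{n/X}-1)\bigr)=C_{a,b}\int_0^\infty\Theta\bigl(T_0(\sqrt{x/X}-1)\bigr)\d x+O\Bigl(\frac{X^{1+\ep}}{T_0}\Bigr).
\end{equation}

Put $T_1=X^{1/20}$. A smooth dyadic partition of the Fourier transform gives
\[
\Theta(T_0t)=\Theta_0(t)+\sum_{T=2T_1,4T_1,\dots}\Psi_T(Tt).
\]
Here $\Theta_0\ll1$ and $\|\Theta_0^{(i)}\|_1\ll T_1^{i-1}$ for $i\ge1$. The function $\hat\Psi_T$ is supported in $\frac12\le|y|\le2$, and it and its derivatives are $O((1+T/T_0)^{-i})$ for every $i$. With $t=\sqrt{x/X}-1$, write the weight as
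\[
\bigl((1-V(t))\Theta(T_0t)+V(t)\Theta_0(t)\bigr)+\sum_TV(t)\Psi_T(Tt).
\]
By Mellin inversion, \eqref{eq:classical} and Proposition \ref{prop:soft}, the first part contributes $C_{a,b}$ times its integral, with an error $\lesssim M^{1/2}X^{1/2}T_1\le X/T_0$. The other parts have negligible integrals, and their sums are negligible unless $T\lesssim T_0$. By Proposition \ref{prop:main}, they contribute
\[
\lesssim M^{\frac{37}{34}}X^{\frac7{34}}T_0^{\frac{33}{34}}+M^{\frac38}X^{\frac9{16}}\ll X/T_0 .
\]
This proves \eqref{eq:smoothed}.

We have $\nu_{1,1}\ge0$. Choosing $\Theta$ above and below the characteristic function of $(-\infty,0)$, we obtain the lemma for $a=b=1$; it is trivial for bounded $X$. In general, Lemma \ref{lem:sieve} (3) gives
\[
|\nu_{a,b}(n)|\le\sum_{l\mid a,\ l^2\mid n}l\,\nu_{1,1}(n/l^2).
\]
Therefore $\sum_{n<X}|\nu_{a,b}(n)|\ll a^\ep X$. This shows that $C_{a,b}\ll a^\ep$, and it proves the lemma when $T_0<10$. When $T_0\ge10$, the same inequality and the case $a=b=1$ give
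\[
\sum_{|n-X|\le3X/T_0}|\nu_{a,b}(n)|\ll a^\ep\bigl(X/T_0+X^{\theta+\ep}\bigr).
\]
So the smoothing can be removed from \eqref{eq:smoothed}.
\end{proof}

Define $\varrho(k)$ by
\[
\sum_{k\ge1}\varrho(k)k^{-2s}=\prod_{p\notin S}(1-p^{-2s})(1-\lambda_p^2p^{-2s}-p^{-4s}).
\]
This series converges absolutely for $\Re(s)>\frac12$. We have $|d|=d_S|d|_S$ for $d\in\cX$. Comparing coefficients in \eqref{eq:sieve}, \eqref{eq:classical} and \eqref{eq:nu}, we find
\[
\sum_{d\in\cX,\ |d|<x}L_d=\sum_{a,b}\frac{\tau(a)\lambda(a)\mu(b)}{a^{1/2}b}\sum_{(k,ab)=1}\varrho(k)\sum_{n<x/(abk)^2}\nu_{a,b}(n).
\]
Apply Lemma \ref{lem:sharp} to every term, with $M=N_0ab^2$. The main terms form an absolutely convergent series, whose sum is a constant multiple of $x$. The error terms contribute
\[
\ll x^{\theta+\ep}\sum_a\frac{\tau(a)|\lambda(a)|}{a^{\frac12+\frac{43}{67}}}\sum_b\frac1{b^{1+\frac6{67}}}\sum_k\frac{|\varrho(k)|}{k^{\frac{80}{67}}}\ll x^{\theta+\ep}.
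\]
This proves Theorem \ref{thm:Q}. \qed

\end{document}
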